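\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmstar}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{com}{Comments}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hor}{\mathrm{hor}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\He}{He}

\begin{document}

\title[Stiefel manifolds and Nelson's inequality]{Sharp horizontal logarithmic Sobolev inequalities on Stiefel manifolds and Nelson's inequality for Haar matrices}
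\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotically optimal hypercontractivity constant for polynomials of a Haar distributed orthogonal, unitary or symplectic matrix of size $n$. It is Nelson's Gaussian constant: for every degree $d$ and every $q\ge 2$,
\[
\|f\|_q\le \big((1+\varepsilon_n)\sqrt{q-1}\,\big)^d\|f\|_2,
\]
where $\varepsilon_n=O(\log n/n)$ depends only on $n$. This gives the level-$d$ inequality for sets of arbitrarily small measure, with the asymptotically optimal constant $2e$. Both results are deduced from an exact one. On the Stiefel manifold of $k$-frames in $\R^n$, $\C^n$ or $\mathbb{H}^n$, for every $k\le n-2$, the logarithmic Sobolev constant of the horizontal Laplacian equals its spectral gap.
\end{abstract}

\maketitle

\section{Introduction: main objects and results}

\subsection{Main objects}
This paper deals with polynomials on the classical compact groups and with the horizontal Laplacian of a Stiefel manifold. We have two aims. The first is to compute exactly the logarithmic Sobolev constant of the horizontal Laplacian. The second is to deduce that polynomials of a Haar matrix obey the same hypercontractive estimates as polynomials of Gaussian variables, up to an error in the constant which tends to zero with the size of the matrix, uniformly in the degree and in the exponents.

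\subsubsection{Classical groups and the degree decomposition}
Let $\F$ be $\R$, $\C$ or $\mathbb{H}$, and put $\beta=\dim_\R\F$. The group
\[
G_n=\{U\in \F^{n\times n}: U^*U=I\}
\]
is $O(n)$, $U(n)$ or $Sp(n)$, and we equip it with its Haar probability measure. A \emph{polynomial} on $G_n$ is a polynomial, with complex coefficients, in the real coordinates of the entries of $U$.

For $f\in L^2(G_n)$, let $f^{\le d}$ be the orthogonal projection of $f$ onto the polynomials of degree at most $d$, and let $f^{=d}=f^{\le d}-f^{\le d-1}$, with $f^{\le -1}=0$. For $0\le\theta\le1$ we set
\[
\theta^{N}f=\sum_{d\ge0}\theta^d f^{=d}.
\]

\subsubsection{The problem of hypercontractivity}
On Gaussian space the same construction gives the Ornstein--Uhlenbeck semigroup. By Nelson's theorem \cite{Nelson}, it is a contraction from $L^p$ to $L^q$, $1<p\le q<\infty$, exactly when $\theta^2\le (p-1)/(q-1)$. The same criterion holds on $O(1)$, $U(1)$ and $Sp(1)$, by the theorems of Bonami \cite{Bonami}, Weissler \cite{Weissler} and Beckner \cite{Beckner} for the two-point space, the circle and the spheres.

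Groups of large rank were studied by Ellis, Kindler, Lifshitz and Minzer \cite{EKLM}. For a set $A$ of measure $\alpha$ and $d\le\log(1/\alpha)$, they prove the level-$d$ inequality
\begin{equation}\label{eklm}
\|\mathbf 1_A^{\le d}\|_2^2\le \alpha^2\Big(\frac{C\log(1/\alpha)}{d}\Big)^d
\end{equation}
when $\alpha\ge e^{-c\sqrt n}$, and a weaker form, with exponent $Cd$, when $\alpha\ge e^{-cn}$. Here $c$ and $C$ are unspecified absolute constants. The proof of \eqref{eklm} uses a hypercontractive noise operator with parameter $\theta$ whose eigenvalues in degree $d$ are at least $(\theta/C)^d$. On $SO(n)$ this eigenvalue bound is obtained for $d\le n/4$ in \cite[Theorem 8.11]{EKLM}.

These results leave open the value of the optimal constant, and whether it is valid in all degrees. The Bakry--\'Emery criterion \cite{BE} does not decide this. The Ricci curvature of these groups is only about half of the spectral gap, and the eigenvalues of the Laplacian grow quadratically with the degree.

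\subsubsection{Stiefel manifolds and the horizontal Laplacian}
For $1\le k<n$, let
\[
V_{n,k}=\{x\in\F^{n\times k}: x^*x=I\}
\]
be the Stiefel manifold, with its $G_n$-invariant probability measure. It is compact and connected. We give $\F^{n\times k}$ the inner product $\Re\tr (x^*y)$. The \emph{horizontal gradient} of a real function $f\in C^\infty(V_{n,k})$ is
\[
\nabla_\hor f(x)=(I-xx^*)\nabla f(x),
\]
where $\nabla f$ is the Euclidean gradient of any smooth extension of $f$. It records only the motions of the frame which are orthogonal to its span.

The \emph{horizontal Laplacian} $L$ is the generator of the closure of the form $\int|\nabla_\hor f|^2$. It is not elliptic, unless $\F=\R$ and $k=1$. As usual,
\[
\Ent(f^2)=\int f^2\log f^2-\Big(\int f^2\Big)\log\int f^2 .
\]

\subsection{Formulation of the main results}

\subsubsection{Stiefel manifolds}

\begin{thm}\label{thm-lsi}
Let $1\le k\le n-2$. For every real $f\in C^\infty(V_{n,k})$,
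\begin{equation}\label{lsi}
\Ent(f^2)\le\frac{2}{\beta(n-k)}\int_{V_{n,k}}|\nabla_\hor f|^2 .
\end{equation}
The constant is optimal, and $\beta(n-k)$ is the spectral gap of $-L$.
\end{thm}

For $k=1$ and $\F=\R$, this is the inequality of Mueller and Weissler \cite{MW} on the sphere. For $k=1$ and $\F=\C$, it follows from the sharp inequalities of Frank and Lieb \cite{FL} on the CR sphere. For general $k$ and $\F=\R$, the usual inequality is inherited from $SO(n)$. It involves the full gradient and has constant of order $1/n$, see \cite{GS}. Logarithmic Sobolev inequalities for general classes of subelliptic operators, without sharp constants, are studied in \cite{BB}.

The feature of \eqref{lsi} that we shall use is that its constant depends only on $n-k$. It stays the same when $k\to\infty$ with $n-k=2$, although the horizontal directions then form a vanishing fraction of the tangent space.

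\subsubsection{Classical groups}
Throughout the paper we put
\begin{equation}\label{kappa}
\kappa_n=\exp\Big(-\frac1n\sum_{j=1}^n\frac1j\Big)\ \ge\ 1-\frac{1+\log n}{n}.
\end{equation}

\begin{thm}\label{thm-nelson}
Let $n\ge1$ and $1<p\le 2\le q<\infty$. The inequality
\begin{equation}\label{nelson}
\|\theta^Nf\|_q\le\|f\|_p\qquad\text{for all } f\in L^2(G_n)
\end{equation}
holds if $\theta\le\kappa_n^2\sqrt{(p-1)/(q-1)}$, and fails if $\theta>\sqrt{(p-1)/(q-1)}$. When $p=2$, the factor $\kappa_n^2$ may be replaced by $\kappa_n$.
\end{thm}

\begin{cor}\label{cor-level}
Let $n\ge1$ and $d\ge1$.
\begin{itemize}
\item[(1)] If $f$ is a polynomial of degree at most $d$ on $G_n$ and $2\le q<\infty$, then
\[
\|f\|_q\le\big(\kappa_n^{-1}\sqrt{q-1}\,\big)^d\|f\|_2 .
\]
\item[(2)] If $A\subset G_n$ has measure $\alpha>0$ and $d\le2\log(1/\alpha)$, then
\[
\|\mathbf 1_A^{\le d}\|_2^2\le\alpha^2\Big(\frac{2e\,\kappa_n^{-2}\log(1/\alpha)}{d}\Big)^d .
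\]
\end{itemize}
Both constants are asymptotically optimal. No fixed number smaller than $\sqrt{q-1}$ can replace $\kappa_n^{-1}\sqrt{q-1}$, and no fixed number smaller than $2e$ can replace $2e\kappa_n^{-2}$, when $n$ is large.
\end{cor}

The same bounds hold on $SO(n)$ and $SU(n)$ up to a factor polynomial in $d$, see Proposition \ref{prop-special}. We also obtain a noise operator of the kind used in \cite{EKLM}, with no restriction on the degree.

\begin{thm}\label{thm-noise}
For each $0<\theta\le1$ there is a self-adjoint Markov operator $S_\theta$ on $G_n$, commuting with left and right translations, such that:
\begin{itemize}
\item[(1)] $\|S_\theta f\|_q\le\|f\|_p$ whenever $1<p\le q<\infty$ and $\theta^2\le(p-1)/(q-1)$;
\item[(2)] for every $d$, the eigenvalues of $S_\theta$ on $\{f: f=f^{=d}\}$ are at least $(\kappa_n^2\theta)^d$.
\end{itemize}
\end{thm}

The proof of Theorem \ref{thm-lsi} follows the scheme of Rothaus \cite{Ro1,Ro3}, in which an integrated Bochner formula is applied to an extremal function. The new step is to write $L$ as a sum of $n-k$ operators, one for each missing column of the frame. The mixed terms of the Bochner formula then have an elementary lower bound. Differentiating the Euler--Lagrange equation twice shows that the diagonal terms are, on average, at least as large as the mixed ones.

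To pass to the group we transfer hypercontractivity through a coupling. This idea is taken from \cite{EKLM} and \cite{FKLM}. In \cite{EKLM} the Haar matrix is coupled with a Gaussian matrix. Here it is the polar part of the top block of a point of $V_{n+2,n}$, in the manner of the comparison arguments of Marcus and Pisier \cite{MP}. All but two singular values of this block are equal to $1$, which is why so little is lost.

\section{Stiefel manifolds}\label{sec-stiefel}

In this section $m=n-k\ge2$. The indices $i,j$ range over $\{1,\dots,k\}$, and $a,b,c$ range over $\{k+1,\dots,n\}$.

\subsection{Lifting to the group}
We map $G_n$ onto $V_{n,k}$ by taking the first $k$ columns. Functions on $V_{n,k}$ become functions on $G_n$ which are invariant under right multiplication by the lower diagonal block $G_m$. All integrals below are taken over $G_n$.

The Lie algebra $\fg$ of $G_n$ carries the invariant inner product $\frac12\Re\tr(X^*Y)$. We identify $X\in\fg$ with the vector field $Xf(U)=\frac{d}{ds}f(Ue^{sX})|_{s=0}$, which is skew-symmetric on $L^2(G_n)$. For a subspace $\fp\subset\fg$ we write
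\[
L_\fp=\sum_X X^2,\qquad |\nabla_\fp f|^2=\sum_X(Xf)^2,
\]
where $X$ runs over an orthonormal basis of $\fp$. If $\ad Y$ preserves $\fp$, it acts there as a skew-symmetric map, so $Y$ commutes with $L_\fp$. In particular, $L_\fg$ commutes with every $Y\in\fg$.

Let $\fk$ and $\fh$ be the upper $k\times k$ and the lower $m\times m$ diagonal blocks of $\fg$. For $\varepsilon\in\F$, put
\[
Y_{ai}^\varepsilon=e_a\varepsilon e_i^*-e_i\bar\varepsilon e_a^* .
\]
Fix $a$, and let $i$ vary and $\varepsilon$ run over the $\beta$ standard units of $\F$. These matrices then form an orthonormal basis of a subspace $\fm_a$. We have the orthogonal decompositions
\[
\fg=\fk\oplus\fm\oplus\fh,\qquad \fm=\bigoplus_a\fm_a .
\]
We abbreviate $L_a=L_{\fm_a}$ and $\nabla_a=\nabla_{\fm_a}$. Every element of $\fk$ commutes with every $L_a$.

The first $k$ columns of the matrices $UY_{ai}^\varepsilon$ form an orthonormal basis of $\{y\in\F^{n\times k}:x^*y=0\}$. Hence, for a function $f$ on $V_{n,k}$,
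\[
|\nabla_\hor f|=|\nabla_\fm f|,\qquad Lf=L_\fm f=\sum_aL_af,\qquad Xf=0\quad(X\in\fh).
\]
Since $(Y_{ai}^\varepsilon)^2=-e_ae_a^*-e_ie_i^*$ as a matrix, we also have
\begin{equation}\label{square}
\sum_{a,i,\varepsilon}(Y_{ai}^\varepsilon)^2v=-\beta m\,v\qquad\text{for }v\in\F^k\oplus0 .
\end{equation}

\subsection{Reduction to a rigidity statement}
We use the following existence theorem \cite{Ro1,Ro2}.

\begin{thmstar}[Rothaus]
Let $M$ be a compact connected Riemannian manifold without boundary, with normalized volume, and let $\lambda>0$. The infimum of
\[
2\int_M|\nabla u|^2-\lambda\int_Mu^2\log u^2
\]
over $u\in H^1(M)$ with $\|u\|_2=1$ is attained at a smooth, strictly positive function.
\end{thmstar}

Since $L$ is degenerate, we apply this to the elliptic operators $L_\fm+tL_\fk$, $t>0$. The main point is the following.

\begin{prop}\label{prop-rigid}
Let $t>0$, $0<\lambda<\beta m$ and $\gamma\in\R$. Every smooth positive solution $u$ on $V_{n,k}$ of
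\begin{equation}\label{EL}
(L_\fm+tL_\fk)u=(\gamma-\lambda\log u)\,u
\end{equation}
is constant.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-lsi} from Proposition \ref{prop-rigid}]
Fix $t>0$ and $0<\lambda<\beta m$. The expression $|\nabla_\fm f|^2+t|\nabla_\fk f|^2$ is the squared gradient for a $G_n$-invariant Riemannian metric on $V_{n,k}$. The normalized volume of this metric is the invariant measure.

The minimizer given by Rothaus's theorem satisfies the Euler--Lagrange equation \eqref{EL} for some $\gamma$. It is therefore equal to $1$, and the infimum is $0$. Thus
\[
\lambda\Ent(f^2)\le2\int\big(|\nabla_\fm f|^2+t|\nabla_\fk f|^2\big)
\]
for every smooth $f$. Letting $t\to0$ and $\lambda\to\beta m$ gives \eqref{lsi}.

If $g$ has mean zero, then $\Ent((1+sg)^2)=2s^2\|g\|_2^2+o(s^2)$. So an inequality of the form \eqref{lsi} with constant $2/\lambda$ forces the spectral gap to be at least $\lambda$. By \eqref{square}, the function $g(x)=\Re x_{11}$ satisfies $Lg=-\beta m\,g$. This proves the last assertion of the theorem.
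\end{proof}

\subsection{Mixed and diagonal terms}
Let $u$ be a smooth positive function on $V_{n,k}$, and write $\rho=u^2=e^\varphi$. For subspaces $\fp,\fq\subset\fg$ define
\begin{equation}\label{Gamma}
\Gamma(\fp,\fq)=2\int (L_\fp\rho)\,\frac{L_\fq u}{u}
=\int(L_\fp\rho)\Big(L_\fq\varphi+\frac12|\nabla_\fq\varphi|^2\Big),
\end{equation}
and put
\[
\Gamma_{ab}=\Gamma(\fm_a,\fm_b),\qquad J_a=\int\rho\,|\nabla_a\varphi|^2,\qquad J=\sum_aJ_a .
\]
Proposition \ref{prop-rigid} rests on two lemmas. Only the second one uses the equation.

\begin{lem}\label{lem-mixed}
We have $\Gamma(\fm,\fk)\ge0$, and $\Gamma_{ab}\ge\beta J_b$ for $a\ne b$.
\end{lem}

\begin{lem}\label{lem-diag}
If $u$ solves \eqref{EL} with $t>0$ and $0<\lambda\le2\beta m$, then
\[
\Gamma_{aa}+\Gamma_{bb}\ge\Gamma_{ab}+\Gamma_{ba}\qquad\text{for }a\ne b.
\]
\end{lem}

We first combine the lemmas, and prove them afterwards.

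\begin{proof}[Proof of Proposition \ref{prop-rigid} from Lemmas \ref{lem-mixed} and \ref{lem-diag}]
Summing Lemma \ref{lem-mixed} over ordered pairs and Lemma \ref{lem-diag} over unordered pairs gives
\[
\sum_{a\ne b}\Gamma_{ab}\ge\beta(m-1)J,\qquad (m-1)\sum_a\Gamma_{aa}\ge\sum_{a\ne b}\Gamma_{ab}.
\]
As $m\ge2$, it follows that $\sum_a\Gamma_{aa}\ge\beta J$. Hence
\[
\Gamma(\fm,\fm)=\sum_{a,b}\Gamma_{ab}\ge\beta mJ .
\]
On the other hand, \eqref{EL} and an integration by parts give
\[
\Gamma(\fm,\fm)+t\,\Gamma(\fm,\fk)=\int(L_\fm\rho)(2\gamma-\lambda\varphi)=\lambda J .
\]
Since $\Gamma(\fm,\fk)\ge0$, we get $\lambda J\ge\beta mJ$, so $J=0$.

Thus $u$ is annihilated by $\fm$ as well as by $\fh$. These two subspaces generate $\fg$, because the brackets $[Y_{ai}^1,Y_{aj}^\varepsilon]$ span $\fk$ modulo $\fh$. As $V_{n,k}$ is connected, $u$ is constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-mixed}]
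Let $X$ and $Y$ run over orthonormal bases of $\fp$ and $\fq$. Integrating by parts and using $Y\rho=\rho\,Y\varphi$, we obtain, for each $Y$,
\begin{align*}
\int(L_\fp\rho)\,Y^2\varphi&=-\int(YL_\fp\rho)\,Y\varphi
=-\int\rho\,(Y\varphi)\,L_\fp Y\varphi+\int(Y\varphi)\,[L_\fp,Y]\rho,\\
\frac12\int(L_\fp\rho)(Y\varphi)^2&=\int\rho\,(Y\varphi)\,L_\fp Y\varphi+\sum_X\int\rho\,(XY\varphi)^2 .
\end{align*}
Adding the two lines and summing over $Y$ gives
\begin{equation}\label{bochner}
\Gamma(\fp,\fq)=\sum_{X,Y}\int\rho\,(XY\varphi)^2+\sum_Y\int(Y\varphi)\,[L_\fp,Y]\rho .
\end{equation}
For $\fp=\fm$ and $\fq=\fk$ the commutators vanish, so $\Gamma(\fm,\fk)\ge0$.

Now let $a\ne b$, and take basis elements $X=Y_{ai}^\varepsilon$ and $Y=Y_{bj}^\eta$. Matrix multiplication gives
\[
[X,Y]=\delta_{ij}\big(e_b\,\eta\bar\varepsilon\, e_a^*-e_a\,\varepsilon\bar\eta\, e_b^*\big)\in\fh,
\qquad [X,[X,Y]]=-\delta_{ij}Y .
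\]
As differential operators,
\[
[X^2,Y]=2X[X,Y]-[X,[X,Y]].
\]
Since $\fh$ annihilates $\rho$, we get $[X^2,Y]\rho=\delta_{ij}Y\rho$. Summing over $i$ and $\varepsilon$ yields $[L_a,Y]\rho=\beta\rho\,Y\varphi$. The last sum in \eqref{bochner} is therefore equal to $\beta J_b$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-diag}]
Put
\[
D=L_a-L_b,\qquad w=Du,\qquad Q=|\nabla_au|^2-|\nabla_bu|^2 .
\]
The functions $w$ and $Q$ are defined on $G_n$, and in general they do not descend to $V_{n,k}$. Since $D\rho=2uw+2Q$, definition \eqref{Gamma} gives
\begin{equation}\label{difference}
\Gamma_{aa}+\Gamma_{bb}-\Gamma_{ab}-\Gamma_{ba}=2\int(D\rho)\frac wu=4\int w^2+4\int\frac{Qw}{u}.
\end{equation}
It suffices to show that the last integral is non-negative.

\medskip
\emph{First step: $L_\fh w=-2\beta m\,w$.}
An orthonormal basis of $\fh$ consists of diagonal matrices together with the matrices $X=e_c\varepsilon e_{c'}^*-e_{c'}\bar\varepsilon e_c^*$, of which there are $\beta$ for each pair $\{c,c'\}$. The diagonal elements, and those with $a\notin\{c,c'\}$, preserve $\fm_a$ and so commute with $L_a$.

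If $X=e_c\varepsilon e_a^*-e_a\bar\varepsilon e_c^*$ with $c\ne a$ and $|\varepsilon|=1$, then
\[
[X,Y_{ai}^\eta]=Y_{ci}^{\varepsilon\eta},\qquad [X,Y_{ci}^{\varepsilon\eta}]=-Y_{ai}^\eta .
\]
Consequently $[X,[X,L_a]]=2(L_c-L_a)$. Since $Xu=0$, we have $X^2L_au=[X,[X,L_a]]u$. Summing over the basis of $\fh$, we find
\[
L_\fh L_au=2\beta\sum_{c\ne a}(L_c-L_a)u=2\beta(L_\fm-mL_a)u .
\]
Subtracting the same identity for $b$ proves the claim. In particular,
\begin{equation}\label{hgap}
\int|\nabla_\fh w|^2=2\beta m\int w^2 .
\end{equation}

\medskip
\emph{Second step: differentiating the equation.}
The operator
\[
\Lambda=L_\fm+tL_\fk+L_\fh=L_\fg+(t-1)L_\fk
\]
commutes with $D$. Since $L_\fh u=0$, equation \eqref{EL} reads $\Lambda u=(\gamma-\lambda\log u)u$. We apply $D$ to it and use
\[
D(u\log u)=(1+\log u)w+Q/u .
\]
The result is
\begin{equation}\label{ELw}
\Lambda w-\frac{\Lambda u}{u}\,w=-\lambda w-\lambda\frac Qu .
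\end{equation}
For every $X\in\fg$, integration by parts gives the ground state identity
\[
-\int w\Big(X^2w-\frac{X^2u}{u}\,w\Big)=\int u^2\big(X(w/u)\big)^2 .
\]
Multiply \eqref{ELw} by $-w$ and integrate. On the left side, the contributions of $\fm$ and $\fk$ are non-negative. For $X\in\fh$ we have $uX(w/u)=Xw$. Hence, by \eqref{hgap},
\[
\lambda\int w^2+\lambda\int\frac{Qw}{u}\ \ge\ \int|\nabla_\fh w|^2=2\beta m\int w^2 .
\]
As $0<\lambda\le2\beta m$, this shows that $\int Qw/u\ge0$.
\end{proof}

\subsection{Conclusion}
The proof of Theorem \ref{thm-lsi} is now complete. We recall Gross's theorem \cite{Gross}, \cite[Theorem 5.2.3]{BGL}. If a symmetric Markov semigroup on a probability space, with Dirichlet form $\mathcal E$, satisfies $\Ent(f^2)\le\frac2\lambda\mathcal E(f,f)$, then at time $s$ it is a contraction from $L^p$ to $L^q$ whenever $e^{-2\lambda s}\le(p-1)/(q-1)$. This gives the following.

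\begin{cor}\label{cor-hyper}
Let $k\le n-2$ and $1<p\le q<\infty$. On $V_{n,k}$,
\[
\|e^{sL}F\|_q\le\|F\|_p\qquad\text{whenever}\qquad e^{-2\beta(n-k)s}\le\frac{p-1}{q-1}.
\]
\end{cor}

Since $e^{sL}$ preserves positivity, this holds for complex valued $F$ as well.

\section{Classical groups}

In this section we work on $V=V_{n+2,n}$. The pair $(n,k)$ of Section \ref{sec-stiefel} is thus replaced by $(n+2,n)$, and $m=2$. For $0<\theta\le1$, let
\[
P_\theta=e^{sL},\qquad\text{where }\theta=e^{-2\beta s}.
\]
Corollary \ref{cor-hyper} becomes
\begin{equation}\label{Ptheta}
\|P_\theta F\|_q\le\|F\|_p\qquad\text{if}\quad\theta^2\le\frac{p-1}{q-1}.
\end{equation}

\subsection{The polar part of the top block}
Let $x$ be uniformly distributed on $V$, and let $Z$ be its top $n\times n$ block. We may realize $x$ as $g(g^*g)^{-1/2}$, where $g\in\F^{(n+2)\times n}$ has independent standard Gaussian real coordinates. In particular $Z$ is almost surely invertible. Write its polar decomposition as
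\[
Z=OM,\qquad O\in G_n,\qquad 0<M=(Z^*Z)^{1/2}\le I .
\]
The law of $Z$ is invariant under left and right multiplication by $G_n$. Hence $O$ is Haar distributed and independent of $M$, and the law of $M$ is invariant under conjugation by $G_n$.

For a function $F$ on $V$, define a function $TF$ on $G_n$ by
\[
TF(O)=\E[F(x)\mid O].
\]
The operator $T$ is a contraction on every $L^p$, and its adjoint is $T^*f(x)=f(O)$.

\begin{lem}\label{lem-log}
We have $\E\log M=\ell\cdot I$ for a real number $\ell\ge\log\kappa_n$.
\end{lem}

\begin{proof}
For a positive matrix over $\F$, let $\det$ denote the product of its eigenvalues. If $g_1$ is the top $n\times n$ block of $g$, then
\[
\det(M^2)=\det(g_1^*g_1)/\det(g^*g).
\]
By the Gram--Schmidt procedure, the numerator is a product of $\chi^2$ variables with $\beta j$ degrees of freedom, $1\le j\le n$. The denominator is such a product with $\beta(j+2)$ degrees of freedom. We have $\E\log\chi^2_\nu=\psi(\nu/2)+\log2$, where $\psi$ is the digamma function, and $\psi(y+1)-\psi(y)=1/y$. Therefore
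\[
\E\log\det(M^2)=-\sum_{j=1}^n\Big[\psi\Big(\frac{\beta j}2+\beta\Big)-\psi\Big(\frac{\beta j}2\Big)\Big]\ge-\sum_{j=1}^n\frac2j .
\]
Since $\log M\le0$, this also shows that $\log M$ is integrable. Its expectation is a Hermitian matrix commuting with $G_n$, so it equals $\ell\cdot I$ with $\ell$ real. Taking traces gives $2n\ell=\E\log\det(M^2)$, and the lemma follows from \eqref{kappa}.
\end{proof}

\subsection{Extension of matrix coefficients}
Let $E$ be the complexification of the real Euclidean space $\F^n$. Every $n\times n$ matrix $B$ over $\F$ acts on $E$, and acts on $E^{\otimes d}$ by $B^{\otimes d}$.

The polynomials of degree at most $d$ on $G_n$ are spanned by the matrix coefficients of the representations $E^{\otimes j}$, $j\le d$. Polynomials are dense in $L^2(G_n)$, so every irreducible representation $\pi$ occurs in some $E^{\otimes d}$. We call the least such $d$ the \emph{degree} $d(\pi)$. If $f=\sum_\pi f_\pi$ is the Peter--Weyl decomposition of $f$, then
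\[
f^{=d}=\sum_{d(\pi)=d}f_\pi .
\]

For each $\pi$, with $d=d(\pi)$, we fix a subspace $H\subset E^{\otimes d}$ on which $G_n$ acts by $\pi$. Let $\Pi$ be the orthogonal projection onto $H$. There is a unique $A\in\mathrm{End}(H)$ such that
\[
f_\pi(U)=\tr(A\,\pi(U)),\qquad\text{and}\qquad\|f_\pi\|_2^2=\frac{\|A\|_{HS}^2}{\dim H}.
\]
We extend $f_\pi$ to $V$ by setting
\[
\widetilde f_\pi(x)=\tr\big(A\,\Pi Z^{\otimes d}|_H\big).
\]

\begin{lem}\label{lem-eigen}
We have $L\widetilde f_\pi=-2\beta\,d(\pi)\,\widetilde f_\pi$. Thus $P_\theta\widetilde f_\pi=\theta^{d(\pi)}\widetilde f_\pi$.
\end{lem}

\begin{lem}\label{lem-transfer}
The functions $\widetilde f_\pi$ are pairwise orthogonal, and $\|\widetilde f_\pi\|_2\le\|f_\pi\|_2$. Moreover $T\widetilde f_\pi=c_\pi f_\pi$, where $c_\pi$ depends only on $\pi$ and $c_\pi\ge\kappa_n^{d(\pi)}$.
\end{lem}

Let us see how the two theorems follow from these lemmas.

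\begin{proof}[Proof of Theorem \ref{thm-nelson} from Lemmas \ref{lem-eigen} and \ref{lem-transfer}]
The case $\theta=0$ is trivial. Let $f$ be a polynomial, and put
\[
F=\sum_\pi\kappa_n^{d(\pi)}c_\pi^{-1}\widetilde f_\pi .
\]
By the two lemmas,
\[
\|F\|_2\le\|f\|_2\qquad\text{and}\qquad TP_\tau F=(\kappa_n\tau)^Nf .
\]
If $0<\tau\le(q-1)^{-1/2}$, then \eqref{Ptheta} gives
\[
\|(\kappa_n\tau)^Nf\|_q\le\|P_\tau F\|_q\le\|F\|_2\le\|f\|_2 .
\]
By density this holds for all $f\in L^2(G_n)$, which is the case $p=2$.

The operator $\theta^N$ is self-adjoint. By duality, $\|\theta^Nf\|_2\le\|f\|_p$ for $\theta\le\kappa_n\sqrt{p-1}$. Composing the two estimates proves \eqref{nelson} in the stated range.

Conversely, let $h(U)=\Re U_{11}$, so that $\theta^Nh=\theta h$. As $s\to0$,
\[
\|1+sh\|_p=1+\tfrac12(p-1)s^2\|h\|_2^2+o(s^2).
\]
Hence \eqref{nelson}, applied to $1+sh$, forces $\theta^2(q-1)\le p-1$.
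\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-noise} from Lemmas \ref{lem-eigen} and \ref{lem-transfer}]
Put $S_\theta=TP_\theta T^*$. This is a self-adjoint Markov operator, and (1) follows from \eqref{Ptheta}.

For $g,h\in G_n$, the map $x\mapsto\diag(g,I_2)\,x\,h$ preserves the measure on $V$ and the norm of the horizontal gradient. It sends $O$ to $gOh$. So $S_\theta$ commutes with left and right translations, and by Schur's lemma it is a scalar on each Peter--Weyl component.

Let $f=f_\pi\ne0$ and $d=d(\pi)$. The operator $P_\theta$ is positive semidefinite, and $\widetilde f_\pi$ is an eigenvector of it. Therefore
\[
\langle S_\theta f,f\rangle=\langle P_\theta T^*f,T^*f\rangle
\ge\theta^d\,\frac{|\langle T^*f,\widetilde f_\pi\rangle|^2}{\|\widetilde f_\pi\|_2^2}
\ge\theta^dc_\pi^2\|f\|_2^2 .
\]
Since $c_\pi\ge\kappa_n^d$, this proves (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-eigen}]
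Let $E'$ be the complexification of $\F^2$, so that $G_{n+2}$ acts on $E\oplus E'$. As a function on $G_{n+2}$, $\widetilde f_\pi$ is a linear combination of functions
\[
U\mapsto\langle U^{\otimes d}v,v'\rangle,\qquad v,v'\in H\subset E^{\otimes d}\subset(E\oplus E')^{\otimes d}.
\]
The vector field $Y$ acts on such a function by replacing $v$ with $\sum_rY_{(r)}v$, where $Y_{(r)}$ is the matrix $Y$ acting in the $r$-th tensor factor. By \eqref{square} with $m=2$, the operator $L$ replaces $v$ with
\[
-2\beta d\,v+2\sum_{r<s}R_{rs}v,\qquad R_{rs}=\sum_YY_{(r)}Y_{(s)},
\]
where $Y$ runs over an orthonormal basis of $\fm$.

Conjugation by the upper block $G_n$ is an orthogonal transformation of $\fm$, so $R_{rs}$ commutes with $G_n$. Each $Y\in\fm$ maps $E$ into $E'$, on which $G_n$ acts trivially. Thus $R_{rs}$ maps $H$ equivariantly into a direct sum of copies of $E^{\otimes(d-2)}$. By the minimality of $d$, the representation $\pi$ does not occur there. Hence $R_{rs}v=0$ for $v\in H$.
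\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-transfer}]
Put $M_\pi=\Pi M^{\otimes d}|_H$, so that $0\le M_\pi\le I$. Since $\Pi$ commutes with $O^{\otimes d}$,
\[
\widetilde f_\pi(x)=\tr\big(M_\pi A\,\pi(O)\big).
\]
For fixed $M$, this is a matrix coefficient of $\pi$ in the variable $O$. The Schur orthogonality relations give the orthogonality for different $\pi$. Together with $\|M_\pi A\|_{HS}\le\|A\|_{HS}$, they also give the bound on the norm.

The law of $M$ is invariant under conjugation, so $\E M_\pi$ commutes with $\pi$. By Schur's lemma $\E M_\pi=c_\pi I$, and hence $T\widetilde f_\pi=c_\pi f_\pi$.

Let $v\in H$ be a unit vector. We apply Jensen's inequality first to the spectral measure of $M^{\otimes d}$ at $v$, and then to the expectation:
\[
c_\pi=\E\langle M^{\otimes d}v,v\rangle\ge\exp\big(\E\langle\log(M^{\otimes d})v,v\rangle\big).
\]
Now $\log(M^{\otimes d})=\sum_r(\log M)_{(r)}$. By Lemma \ref{lem-log}, its expectation is $d\ell\cdot I$. Therefore $c_\pi\ge e^{d\ell}\ge\kappa_n^d$.
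\end{proof}

\subsection{Moment comparison and the level-\texorpdfstring{$d$}{d} inequality}

\begin{proof}[Proof of Corollary \ref{cor-level}]
(1) Let $\theta=\kappa_n/\sqrt{q-1}$ and $g=\sum_{j\le d}\theta^{-j}f^{=j}$. Then $f=\theta^Ng$, and Theorem \ref{thm-nelson} gives
\[
\|f\|_q\le\|g\|_2\le\theta^{-d}\|f\|_2 .
\]

(2) We use the standard duality argument. Put $f=\mathbf 1_A^{\le d}$. By H\"older's inequality and (1),
\[
\|f\|_2^2=\langle f,\mathbf 1_A\rangle\le\alpha^{1-1/q}\,\kappa_n^{-d}(q-1)^{d/2}\|f\|_2 .
\]
Choose $q=1+2\log(1/\alpha)/d$, so that $q\ge2$. Then $\alpha^{-2/q}\le e^d$, and (2) follows.

It remains to prove optimality. As $n\to\infty$, the variable $\xi_n=\sqrt{\beta n}\,\Re U_{11}$ converges in law, with all its moments, to a standard Gaussian variable $\xi$. Let $\He_d$ be the monic Hermite polynomial, for which $\|\He_d(\xi)\|_2^2=d!$.

We have $\E[\He_d(\xi)e^{s\xi-s^2/2}]=s^d$. H\"older's inequality with $s^2=(q-1)d$ gives
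\[
\|\He_d(\xi)\|_q\ge\big((q-1)d/e\big)^{d/2}.
\]
Since $d!\le e\sqrt d\,(d/e)^d$, it follows that
\[
\lim_{n\to\infty}\frac{\|\He_d(\xi_n)\|_q}{\|\He_d(\xi_n)\|_2}\ge\frac{(q-1)^{d/2}}{(e\sqrt d)^{1/2}} .
\]
Taking $d$ large excludes every base smaller than $\sqrt{q-1}$ in (1).

For (2), take $A=\{\xi_n>r\}$. Its measure tends to $\alpha_r=\mathbb P(\xi>r)$. Testing $\mathbf 1_A$ against $\He_d(\xi_n)$, we get
\[
\liminf_{n\to\infty}\|\mathbf 1_A^{\le d}\|_2^2\ge\frac{\He_{d-1}(r)^2e^{-r^2}}{2\pi\,d!}.
\]
As $r\to\infty$, the right side is equivalent to $\alpha_r^2\,(2\log(1/\alpha_r))^d/d!$. By Stirling's formula, taking $d$ large excludes every constant smaller than $2e$.
\end{proof}

\subsection{The special orthogonal and special unitary groups}

\begin{prop}\label{prop-special}
Let $f$ be a polynomial of degree at most $d$ on $SO(n)$ or $SU(n)$, with $d\ge1$, and let $2\le q<\infty$. Then
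\[
\|f\|_q\le\sqrt{2d+1}\,\big(\kappa_n^{-1}\sqrt{q-1}\,\big)^d\|f\|_2 .
\]
Consequently, Corollary \ref{cor-level}(2) holds on these groups with an additional factor $2d+1$.
\end{prop}

\begin{proof}
Write $f(U)=\sum_\sigma\tr(A_\sigma\sigma(U))$. Here the $\sigma$ are inequivalent irreducible representations of the special group, realized on subspaces $H_\sigma\subset E^{\otimes d_\sigma}$ with $d_\sigma\le d$. Let $\Pi_\sigma$ be the orthogonal projection onto $H_\sigma$. The formula
\[
g(U)=\sum_\sigma\tr\big(A_\sigma\Pi_\sigma U^{\otimes d_\sigma}|_{H_\sigma}\big)
\]
extends $f$ to a polynomial of degree at most $d$ on $G_n$.

For $z\in G_1$, let $R_z=\diag(z,1,\dots,1)$, and define $g_z(U)=g(UR_z)$ on the special group. If $U$ and $z$ are independent and Haar distributed, then $UR_z$ is Haar distributed on $G_n$. The function $g_z$ is obtained from $f$ by multiplying each $A_\sigma$ on the left by the contraction $\Pi_\sigma R_z^{\otimes d_\sigma}|_{H_\sigma}$. Hence $\|g_z\|_2\le\|f\|_2$ for every $z$, and so $\|g\|_2\le\|f\|_2$.

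Next, we have
\[
f=g_1=\int_{G_1}K(z)\,g_z\,dz,
\]
where $K(z)=1+z$ in the real case and $K(z)=\sum_{|j|\le d}z^j$ in the complex case. In both cases $\|K\|_2\le\sqrt{2d+1}$. The inequalities of Minkowski and Cauchy--Schwarz, together with $q\ge2$, give $\|f\|_q\le\sqrt{2d+1}\,\|g\|_q$. We conclude by applying Corollary \ref{cor-level}(1) to $g$. The level-$d$ inequality follows by the same duality argument as before.
\end{proof}

\begin{com}
(1) By Minkowski's integral inequality, a tensor product of contractions from $L^2$ to $L^q$, $q\ge2$, is again such a contraction. Hence Corollary \ref{cor-level} holds with the same constants for any number of independent Haar matrices of size $n$, with $d$ the total degree.

(2) Theorem \ref{thm-lsi} is exact, while Theorem \ref{thm-nelson} determines the optimal $\theta$ up to a factor $1-O(\log n/n)$. We do not know whether $\kappa_n$ can be replaced by $1$ for every $n$. The case $k=n-1$ of Theorem \ref{thm-lsi} is also not covered, since the proof needs two missing columns.
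\end{com}

\end{document}
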